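# Optimal actuators for parabolic equations: a proof by calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Privat, Trélat and Zuazua proved that the randomized actuator design problem for parabolic equations has a unique optimal set, and that finitely many modes determine it. We give a short, self-contained proof. The set is read off from the first-order conditions at the minimum of one explicit function of finitely many variables. For the heat equation on an interval we need no relaxation, weak compactness, maximum principle or controllability theory, and we prove the required bound on biorthogonal functions by finite differences. We also show that the closing remark of their general theorem, that the optimal set has finitely many components, needs an additional hypothesis.

## 1. The theorem and its known proofs

### Setting

Let $\Omega\subset\mathbb R^n$ be bounded and open. Fix $L\in(0,1)$, and put $m=L|\Omega|$ and
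$$K=\Big\{a\in L^\infty(\Omega):\ 0\le a\le1,\ \int a=m\Big\}.$$
Integrals are over $\Omega$ unless indicated otherwise, and uniqueness is understood up to null sets.

Consider the system $\partial_ty+A_0y=\chi_\omega u$ on $(0,T)$, where $A_0$ has an orthonormal eigenbasis $(\phi_j)_{j\ge1}$ with eigenvalues $\lambda_j$. Let $(\theta_j)$ be biorthogonal to $(e^{-\lambda_jt})$ in $L^2(0,T)$, and set
$$\gamma_j=\frac{e^{2T\operatorname{Re}\lambda_j}}{\|\theta_j\|^2},\qquad f_j=\gamma_j|\phi_j|^2,$$
$$J(a)=\inf_{j\ge1}\int af_j,\qquad J_N(a)=\min_{j\le N}\int af_j .$$
The design problem of [1] is to maximize $J(\chi_\omega)$ over sets $\omega$ of measure $m$. The hypotheses of [1] are the following.

- **(H1)** No nontrivial finite combination of the $|\phi_j|^2$ with nonnegative coefficients is constant on a set of positive measure.
- **(H2)** For every $a\in K$, $\ \liminf_{j\to\infty}\int af_j>\gamma_1$.
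- **(H3)** The $\phi_j$ are analytic in $\Omega$.

The main result has a general form and a quantitative form for the heat equation. We prove both.

**Theorem A** ([1, Theorem 3 and Proposition 2]). *Let the $\gamma_j$ be arbitrary positive numbers, and assume* (H1).

1. *Each $J_N$ has a unique maximizer in $K$. It is the indicator of a set $\omega_N=\{g_N>c_N\}$, where $g_N$ is a convex combination of $f_1,\dots,f_N$ and $c_N>0$.*
2. *Under* (H2), *$J$ has a unique maximizer in $K$. It is the indicator of a set $\omega^*$, and there is $N_0$ such that $\omega^*=\omega_N$ for all $N\ge N_0$.*
3. *Under* (H3), *these sets are open and semi-analytic in $\Omega$.*

Theorem 3 of [1] also assumes that $\|\theta_j\|^2\le m_1e^{m_2\operatorname{Re}\lambda_j}$ with $0<m_2<2T$, which we do not need. It ends by inferring from semi-analyticity that $\omega^*$ has finitely many components. That inference is false in the stated generality. Section 4 gives a counterexample, and proves finiteness when the eigenfunctions vanish on the boundary.

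For the heat equation, take $\Omega=(0,\pi)$, $\phi_j=\sqrt{2/\pi}\,\sin jx$ and $\lambda_j=j^2$. As in the proof in [1], $(\theta_j)$ is the biorthogonal family of minimal norm. The one-dimensional criterion of [1] is then $\frac\pi2J$. Put
$$\kappa=\tfrac12(\pi L-\sin\pi L).$$

**Theorem B** ([1, Theorems 1 and 2 and Proposition 1]). *For the heat equation and every $T>0$, there is a least positive integer $\widetilde N$ such that*
$$\|\theta_j\|^2\le\frac{e^2\kappa}{64}\,e^{2T(j^2-1)}\qquad\text{for all }j\ge\widetilde N. \tag{1}$$
*The conclusions of Theorem A hold with $N_0=\widetilde N-1\ge1$, and $N_0=1$ when $T\ge35/\kappa$. Each $\omega_N$ is a finite union of open intervals whose closures lie in $(0,\pi)$.*

The statement in [1] has $N_0\le\widetilde N$, and gives no explicit threshold for $T$.

### Previous proofs

The simplest proof we know is that of [1], which follows the authors' earlier work on sensors [2]. It has three stages.

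1. Weak-* compactness gives relaxed maximizers of $J$ and of each $J_N$.
2. Sion's minimax theorem, or Pontryagin's maximum principle in one dimension, shows that the maximizers of $J_N$ are indicators. A convexity argument then gives uniqueness.
3. A perturbation argument identifies the maximizer of $J$ with that of some $J_N$.

Theorem B also relies there on a lemma from [3], on upper and lower bounds for biorthogonal families from [4] (a subject going back to [5]), and on boundary null controllability of the heat equation. The later paper [6] treats a related finite-mode problem by relaxation and subdifferential calculus.

### What is new

We construct the optimal set directly, without first producing a relaxed maximizer of $J_N$.

- **Finitely many modes.** Hypothesis (H1) makes the function $mc+\int(g-c)_+$ differentiable in $(g,c)$. Its first-order conditions say that $\{g>c\}$ is admissible and optimal. This replaces stages 1 and 2 for $J_N$.
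- **Stationarity.** In general, it follows by inserting two test functions into one inequality. One of them is a weak-* limit, which is our only use of weak compactness. For the heat equation this step is unnecessary, because $J=J_N$ identically.
- **Biorthogonal functions.** One finite-difference estimate replaces the Müntz–Szász theorem, the bounds of [4] and the controllability argument.

Several ingredients have precedents. The function $mc+\int(g-c)_+$ is the classical dual objective of max–min hypothesis testing [7]. Its general theory uses nonsmooth analysis [8], or minimax and Fenchel duality [9]. We use none of these results. Building an optimizer from the Euler equation of a dual problem is familiar from optimal transport [10]. Removing frequencies by translations is in the spirit of Haraux [11], and summable steps occur in the classical construction of cutoff functions [12, §1.3].

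## 2. Proof of Theorem A

We use the identity behind the Neyman–Pearson lemma and the bathtub principle. Suppose that $g\in L^1(\Omega)$ is real and that $\omega=\{g>c\}$ has measure $m$. For $a\in K$, the function $\chi_\omega-a$ has integral zero, is nonnegative on $\omega$, and is nonpositive elsewhere. Hence
$$\int_\omega g-\int ag=\int(\chi_\omega-a)(g-c)=\int|\chi_\omega-a|\,|g-c|\ \ge0. \tag{2}$$

### Finitely many modes

Consider
$$F(g,c)=mc+\int(g-c)_+,\qquad g\in\operatorname{conv}\{f_1,\dots,f_N\},\quad c\in\mathbb R .$$
The convex hull is compact and finite-dimensional, and $F$ is continuous. Since $g\ge0$, we have
$$F(g,c)\ge\max\{mc,\ -(|\Omega|-m)c\},$$
which tends to $+\infty$ as $|c|\to\infty$. So $F$ attains its minimum at some $(g,c)$. Put $\omega=\{g>c\}$.

By (H1), the set $\{g=c\}$ is null. For $h\in L^1(\Omega)$, dominated convergence with majorant $|h|$ therefore gives
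$$\frac{d}{dt}\Big|_{t=0}\int(g-c+th)_+=\int_\omega h .$$
Varying $c$, and then moving $g$ towards $f_j$, we obtain
$$|\omega|=m,\qquad \int_\omega(f_j-g)\ge0\quad(1\le j\le N).$$
Since $g$ is a convex combination of $f_1,\dots,f_N$, these conditions and (2) give
$$J_N(a)\le\int ag\le\int_\omega g\le J_N(\chi_\omega)\qquad\text{for all }a\in K. \tag{3}$$
By (2), the middle inequality is strict unless $a=\chi_\omega$ almost everywhere. Thus $\chi_\omega$ is the unique maximizer of $J_N$. Also $c>0$, because $g>0$ almost everywhere by (H1), while $|\omega|<|\Omega|$. This proves part 1.

Write $g_N,c_N,\omega_N$ for these objects, and put $V_N=J_N(\chi_{\omega_N})$.

### All modes

The sequence $V_N$ is nonincreasing, with limit $V\le V_1\le\int f_1=\gamma_1$. Let $a^*\in K$ be the weak-* limit of a subsequence of $(\chi_{\omega_N})$. Since $\int_{\omega_N}f_j\ge V$ whenever $N\ge j$, we have $\int a^*f_j\ge V$ for all $j$. By (H2), there are $N_0\geq1$ and $\delta>0$ such that $\int a^*f_j\ge V+\delta$ for $j>N_0$.

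Let $p_N$ be the total weight of the indices $j>N_0$ in the convex combination $g_N$. By (3), $\int ag_N\le V_N$ for every $a\in K$. Taking $a=a^*$, and then $a=\chi_{\omega_{N_0}}$, gives
$$V+\delta p_N\le V_N,\qquad (1-p_N)V_{N_0}\le V_N .$$
The first inequality shows that $p_N\to0$. The second then shows that $V_{N_0}\le V$. Hence $V_N=V$ for all $N\ge N_0$.

For such $N$, any $a\in K$ with $J(a)\ge V$ satisfies $J_N(a)\ge V_N$, and so equals $\chi_{\omega_N}$ by part 1. Since $J(a^*)\ge V$, this proves part 2.

Under (H3), $g_N$ is analytic, so $\{g_N>c_N\}$ is open and semi-analytic by definition. This proves part 3. ∎

## 3. Proof of Theorem B

This section uses only (2) and the finite-mode argument above. Write $e_k(t)=e^{-k^2t}$.

**Lemma.** *For every $T>0$, the sequence $(e_k)$ has a biorthogonal family in $L^2(0,T)$. The family of minimal norm satisfies*
$$\|\theta_j\|^2\le\frac4T\exp\Big(Tj^2+\frac{4320\,j}{T^2}\Big). \tag{4}$$

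This bound is weaker than that of [4], but it suffices for all of Theorem B.

*Proof.* We first note that, for $b>0$,
$$\prod_{n\ge1}\big(1-e^{-b\sqrt n}\big)\ge e^{-3/b^2}. \tag{5}$$
Indeed, minus the logarithm of the product equals
$$\sum_{p\ge1}\frac1p\sum_{n\ge1}e^{-pb\sqrt n}\le\sum_{p\ge1}\frac1p\int_0^\infty e^{-pb\sqrt x}\,dx=\frac2{b^2}\sum_{p\ge1}\frac1{p^3}\le\frac3{b^2}.$$

Put $s=T/12$ and $\tau_k=sk^{-3/2}$, so that $\sum_k\tau_k\le T/4$. The difference operators
$$D_ku(t)=u(t+\tau_k)-e^{-k^2\tau_k}u(t)$$
commute, and $D_ke_j=(e^{-j^2\tau_k}-e^{-k^2\tau_k})e_j$. In particular, $D_ke_k=0$.

Fix $j$. Let $u=e_j-\sum_{k\in S}b_ke_k$, where $S$ is finite and $j\notin S$. Put $D=\prod_{k\in S}D_k$, so that $Du=De_j$. We estimate the two sides of this equality.

For every $r>0$, the triangle inequality gives
$$\|D_kv\|_{L^2(0,r)}\le(1+e^{-s\sqrt k})\,\|v\|_{L^2(0,r+\tau_k)}.$$
Iterating, and using (5) together with $1+x\le(1-x)^{-1}$ for $0\le x<1$, we get
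$$\|Du\|_{L^2(0,T/4)}\le e^{3/s^2}\|u\|_{L^2(0,T)}. \tag{6}$$

For $k\ne j$, put $n=|k-j|$. Then $k\le j+n\le2jn$, so
$$|k^2-j^2|\,\tau_k\ge\frac{sn}{\sqrt k}\ge s\sqrt{\frac n{2j}} .$$
Consequently
$$\big|e^{-j^2\tau_k}-e^{-k^2\tau_k}\big|\ge e^{-j^2\tau_k}\Big(1-e^{-s\sqrt{n/(2j)}}\Big).$$
Each $n$ arises from at most two values of $k$. Applying (5) with $b=s/\sqrt{2j}$ yields
$$\|De_j\|_{L^2(0,T/4)}\ge e^{-Tj^2/4-12j/s^2}\,\|e_j\|_{L^2(0,T/4)}\ge\frac{\sqrt T}2\,e^{-Tj^2/2-12j/s^2}. \tag{7}$$

By (6) and (7), the distance $d_j$ in $L^2(0,T)$ from $e_j$ to the closed span of the other $e_k$ satisfies
$$d_j\ge\frac{\sqrt T}2\,e^{-Tj^2/2-15j/s^2}.$$
Let $r_j$ be the component of $e_j$ orthogonal to that span. The functions $\theta_j=r_j/d_j^2$ form a biorthogonal family, with $\|\theta_j\|=1/d_j$. This norm is minimal, since any other choice of $\theta_j$ also has inner product $1$ with $r_j$. Substituting $s=T/12$ gives (4). ∎

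### The truncated problems

A nontrivial combination of the functions $\sin^2jx$ is a nonconstant trigonometric polynomial. It therefore takes each value finitely often on $[0,\pi]$. So (H1) holds, part 1 of Theorem A applies, and $\omega_N=\{g_N>c_N\}$ is a finite union of open intervals. Their closures avoid $0$ and $\pi$, because $g_N(0)=g_N(\pi)=0<c_N$.

### The integer $\widetilde N$

By (4),
$$\|\theta_j\|^2e^{-2T(j^2-1)}\le\frac4T\exp\Big(-T(j^2-2)+\frac{4320\,j}{T^2}\Big).$$
The right side tends to $0$ as $j\to\infty$, so $\widetilde N$ exists.

Suppose that $T\ge35/\kappa$. Since $\kappa<\pi/2$, we have $T^3>4320$. For $j\ge2$ we also have $j^2-2\ge j$, so the right side is at most $4/T\le e^2\kappa/64$. Thus $\widetilde N\le2$ in this case.

### High modes never attain the infimum

For every $j$, the set $E_j=\{x\in(0,\pi):\sin^2jx<\sin^2(\pi L/2)\}$ has measure $\pi L$. Applying (2) to $g=-\sin^2jx$ gives, for every $a\in K$,
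$$\int a\sin^2jx\,dx\ge\int_{E_j}\sin^2jx\,dx=2\int_0^{\pi L/2}\sin^2y\,dy=\kappa .$$
By Cauchy–Schwarz, $1\le\|\theta_1\|\,\|e_1\|\le\|\theta_1\|$, so $\gamma_1\le e^{2T}$. Hence (1) gives, for all $j\ge\widetilde N$ and all $a\in K$,
$$\int af_j\ge\frac{2\kappa}{\pi}\gamma_j\ge\frac{128}{\pi e^2}\,e^{2T}>\gamma_1\ge\int af_1 .$$
It follows that $\widetilde N\ge2$, and that $J=J_N$ on all of $K$ for every $N\ge\widetilde N-1$. For each such $N$, the unique maximizer of $J$ is therefore $\chi_{\omega_N}$. ∎

This last step does not use minimality of the norms. It applies to any biorthogonal family satisfying (1).

## 4. The number of connected components

By a theorem of Łojasiewicz, the connected components of a semi-analytic subset of a real analytic manifold form a locally finite family [13, §2]. Under (H1)–(H3), each compact subset of $\Omega$ therefore meets only finitely many components of $\omega^*$.

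Suppose in addition that every $\phi_j$ tends to $0$ at $\partial\Omega$. Then so does $g_{N_0}$. Since $c_{N_0}>0$, the set $\omega^*$ is relatively compact in $\Omega$, and so **it has finitely many components**.

Without a boundary hypothesis, components can accumulate at $\partial\Omega$.

**Proposition.** *There is a positive self-adjoint operator on $L^2((0,1),\mathbb C)$ that satisfies all the hypotheses of* [1, Theorem 3], *including* (H3), *and for which $\omega^*$ has infinitely many components for every $T>0$ and $L\in(0,1)$.*

*Proof.* Let $\rho(x)=Z^{-1}(2+\sin(1/x))$, with $Z$ chosen so that $\int_0^1\rho=1$. Put $\sigma(x)=\int_0^x\rho$. Enumerate $\mathbb Z$ as $(k_j)_{j\ge1}$, and set
$$\phi_j=\sqrt\rho\;e^{2\pi ik_j\sigma}.$$
These functions are analytic in $(0,1)$. The change of variable $y=\sigma(x)$ shows that they form an orthonormal basis. Define $A_0$ by $A_0\phi_j=j^2\phi_j$, on its natural domain.

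By (4), $\|\theta_j\|^2\le m_1e^{3Tj^2/2}$ for some $m_1$. Thus the growth hypothesis of [1] holds, and $\gamma_j\to\infty$. We have $|\phi_j|^2=\rho$ for every $j$. The level sets of $\rho$ are countable, which gives (H1). The bound $\rho\ge1/Z$ gives (H2).

By Theorem A, $\omega^*=\{x\in(0,1):\sin(1/x)>c\}$ for some $c$. Since $0<L<1$, we have $-1<c<1$. Both $\omega^*$ and its complement therefore contain intervals arbitrarily close to $0$. Hence $\omega^*$ has infinitely many components, and so does every set equal to it almost everywhere. ∎
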